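# THE CORONA THEOREM FOR FUNCTIONS WITH FINITE DIRICHLET INTEGRAL ON ARBITRARY RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $ABD(R)$ be the algebra of bounded holomorphic functions with finite Dirichlet integral on a Riemann surface $R$. Nicolau proved the corona theorem for this algebra when $R$ is the disc. We prove it for every Riemann surface, and in particular for every plane domain, although the corona theorem for $H^\infty(R)$ fails on some surfaces. Bounded solutions of the Bézout equation exist as soon as all the data but one have finite Dirichlet integral, and their derivatives can be bounded pointwise by those of the data. The bounds do not depend on $R$. They are exponential in the Dirichlet integrals, which is optimal. In the scale of conformally invariant Besov spaces $B_p$, the corona theorem holds on all hyperbolic surfaces exactly when $p\le2$. The proof combines interpolation along finite fibres, damping by outer functions and a duality argument.

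**Keywords:** corona theorem, Riemann surfaces, Dirichlet integral, outer functions, Beurling transform.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The construction of the solutions. 4. Properties of the controlling functions. 5. Estimating $g$. 6. Estimating $dg$. 7. Completion of the proof of Proposition 3.1. 8. Applications. 9. Appendix: proof of Proposition 1.5.

## 1. Introduction

**1.1. The main result.** Let $R$ be a connected Riemann surface and let $\mathcal A$ be a unital algebra of bounded holomorphic functions on $R$. One says that the *corona theorem holds for* $\mathcal A$ if the equation
$$f_1g_1+\dots+f_Ng_N=1$$
has a solution $g_1,\dots,g_N\in\mathcal A$ whenever $f_1,\dots,f_N\in\mathcal A$ and $\inf_R\max_j|f_j|>0$. For a Banach algebra, this means that the point evaluations are dense in the maximal ideal space.

Carleson [6] proved the corona theorem for $H^\infty$ of the disc. For $H^\infty(R)$ in general, the answer depends on the surface. It is positive on finite bordered surfaces [1, 19], on Denjoy domains [11], and on several other classes [2, 5, 15]. Cole constructed a surface on which it is negative (see [9, Chapter 4] and [17]). For general plane domains the problem is listed as open in [22].

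We consider the algebra
$$ABD(R)=\Big\{f\in H^\infty(R):\ \int_R|df|^2<\infty\Big\},$$
where $|df|^2$ stands for $|f'|^2dA$ in a local coordinate. Nicolau [16] proved the corona theorem for this algebra on the disc, and more generally for the bounded functions in the Besov spaces $B_p$. A related result for the spaces $Q_p$ is due to Xiao [21]. To our knowledge, the corona problem for $ABD(R)$ has remained open on general surfaces, and already on general plane domains.

We solve this problem on all Riemann surfaces. In fact, one of the data may be an arbitrary bounded holomorphic function.

**Theorem 1.1.** *Let $N\ge1$ and $0<\delta<1$. There is a constant $C=C(N,\delta)$ with the following property. Let $R$ be any Riemann surface, and let $f_1,\dots,f_{N+1}$ be holomorphic on $R$, with*
$$\delta\le\max_{1\le i\le N+1}|f_i|\le1\quad\text{on }R,\qquad A:=\sum_{j=1}^N\int_{\{|f_j|<\delta\}}|df_j|^2<\infty. \tag{1.1}$$
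*Then there are holomorphic functions $g_1,\dots,g_{N+1}$ on $R$ such that*
$$\sum_{k=1}^{N+1}f_kg_k=1 \tag{1.2}$$
*and, at every point of $R$,*
$$|g_k|\le e^{C(1+A)},\qquad |dg_k|\le e^{C(1+A)}\sum_{i=1}^{N+1}|df_i|. \tag{1.3}$$

The two estimates in (1.3) give:

**Theorem 1.2.** *The corona theorem holds for $ABD(R)$ on every Riemann surface $R$.*

The Dirichlet integral marks the limit of such universal statements in the Besov scale. Suppose that $R$ carries a hyperbolic metric $\rho|dz|$. For $1<p<\infty$, let $B_p(R)$ be the space of holomorphic $f$ with $\int_R|f'|^p\rho^{2-p}dA<\infty$. On the disc, Nicolau's theorem covers every such $p$.

**Theorem 1.3.** *Let $1<p<\infty$. The corona theorem holds for $H^\infty(R)\cap B_p(R)$ on every hyperbolic Riemann surface $R$ if and only if $p\le2$.*

The freedom in the choice of $f_{N+1}$ gives information on the full algebra $H^\infty(R)$.

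**Corollary 1.4.** *Let $\phi$ be a character of $H^\infty(R)$ and let $h\in H^\infty(R)$. There is a net $(z_\alpha)$ in $R$ such that $h(z_\alpha)\to\phi(h)$ and $f(z_\alpha)\to\phi(f)$ for every $f\in ABD(R)$.*

On a bounded plane domain, the choice $f(z)=z$ recovers Gamelin's cluster value theorem [8].

Corona bounds that are uniform over families of surfaces were known in terms of the connectivity [8] or the number of sheets [12]. The bound (1.3) involves only the data. Its form cannot be improved, as a variant of the examples in [9, 17] shows.

**Proposition 1.5.** *Let $0<\delta\le1/32$ and $n\ge2$. There are a Riemann surface and holomorphic functions $f_1,f_2$ on it, with $\delta\le\max(|f_1|,|f_2|)\le1$ and $\int|df_i|^2\le\pi n$, such that every holomorphic solution of $f_1g_1+f_2g_2=1$ satisfies $\sup|g_1|\ge(4\delta)^{-n}/11$.*

The same example shows that Theorem 1.1 becomes false if two of the data are omitted from the sum defining $A$. Our results do not decide the corona problem for $H^\infty$ of a plane domain.

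**1.2. An overview of the strategy.** Consider first two functions $f,h$, where $f$ has finite Dirichlet integral. Fix $r<\delta$. Let $\theta$ be holomorphic in $\{|t|<r\}$, with $\theta(0)=1$, and extend it by zero. Then
$$1=f\cdot\frac{1-\theta(f)}f+h\cdot\frac{\theta(f)}h .$$
The two coefficients are holomorphic except for a jump across the curve $\{|f|=r\}$. As in the Koszul complex method [13], we add to them $hu$ and $-fu$, where $u$ has a suitable jump. No Cauchy kernel with useful bounds is available on $R$, so we build $u$ from the data:
$$u=\frac1{2\pi\sqrt{-1}}\int_{|w|=r}\frac{\theta(w)\,P_w(h)}{w-f}\,\frac{dw}w .$$
Here $P_w$ is a polynomial such that $P_w(h)=1/h$ on the fibre $f^{-1}(w)$.

The first difficulty is that $P_w$ is exponentially large in the number $n(w)$ of points of the fibre. Finiteness of the Dirichlet integral says only that $n$ is integrable. However, this is exactly Szegő's condition for the weight $e^{-Cn}$ on almost every circle. We may therefore take for $\theta$ an outer function that absorbs the growth of $P_w$. Damping by exponentials of holomorphic functions is a classical device in this subject; see for instance Jones [14].

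The second difficulty is that $u$ may be unbounded near the curve, and that its derivative is a singular integral. We test the solution against one linear functional at a time, and let $r$ and $\theta$ depend on that functional. The weak type $(1,1)$ inequality for the Beurling transform then gives another weight with integrable logarithm, which $\theta$ can also absorb. The Hahn–Banach theorem produces a single solution that satisfies all the estimates. This use of a weak type inequality by duality goes back to Uy [20] and to Davie and Øksendal [7].

A last difficulty appears for $N\ge2$. We then start from the telescoping identity
$$1-\prod_k\theta_k=\sum_k(1-\theta_k)\prod_{i<k}\theta_i. \tag{1.4}$$
Bourgain and Brezis [3] use this identity to obtain bounded functions with controlled critical Sobolev norm; see also [4, Lemma 3.2]. In our setting, the singular integral that $\theta_j$ must absorb contains the other functions $\theta_i$, so their definitions threaten to be circular. We avoid this by means of a Hilbert space valued singular integral that dominates all possible choices at once.

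Two questions are left open.

**Open problem 1.6.** *Can the constant $C$ in Theorem 1.1 be taken independent of $N$, when the data and the solutions are measured in the Euclidean norm?*

**Open problem 1.7.** *Is the Bass stable rank of $ABD(R)$ bounded independently of $R$?*

Section 2 collects facts from one complex variable. The solutions are defined in Section 3, where Theorem 1.1 is reduced to Proposition 3.1. That proposition is proved in Sections 4–7. The remaining statements are derived in Sections 8 and 9.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $N$ and $\delta$. The circle $\{|s|=r\}$ is denoted by $\Gamma_r$, and its normalized arc length measure by $m_r$.

## 2. Preliminaries

**2.1. Cauchy integrals and outer functions.** For $b\in L^\infty(m_r)$ and $|t|\neq r$, set
$$\mathcal C_rb(t)=\int\frac{b(s)}{s-t}\,dm_r(s).$$
Let $\delta/4\le r\le\delta/2$ and $|t|\le1$, and put $d=\big||t|-r\big|\le1$. Direct computation gives
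$$\int\frac{dm_r(s)}{|s-t|}\lesssim\log\frac ed,\qquad \int\frac{dm_r(s)}{|s-t|^2}=\frac1{\big|r^2-|t|^2\big|}\lesssim\frac1d. \tag{2.1}$$
If $r$ is uniformly distributed in $[\delta/4,\delta/2]$ and $t$ is fixed, then
$$\mathbb E\,d^{-1/2}\lesssim1,\qquad \mathbb E\log\frac6d\lesssim1. \tag{2.2}$$
Moreover, integration in polar coordinates gives, for every Borel function $\Phi\ge0$ on $\mathbb C$,
$$\mathbb E\int\Phi\,dm_r\lesssim\int_{|w|<\delta}\Phi\,dA. \tag{2.3}$$

A *cut-off of radius $r$* is a function $\theta$ that is bounded and holomorphic in $\{|t|<r\}$, satisfies $\theta(0)=1$, and vanishes in $\{|t|>r\}$. On $\Gamma_r$, the letter $\theta$ denotes its boundary values from the inside. We associate with it the function
$$\beta(t)=\frac{1-\theta(t)}t .$$
This function is holomorphic off $\Gamma_r$, and $|\beta|\le2\|\theta\|_\infty/r$ by the maximum principle. Cauchy's formula gives, off $\Gamma_r$,
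$$\theta=\mathcal C_r(s\theta),\qquad \beta=\mathcal C_r(-\theta). \tag{2.4}$$

**Lemma 2.1.** *Let $0\le\Phi\in L^1(m_r)$ and $I=\int\Phi\,dm_r$. There is a cut-off $\theta$ of radius $r$ with $\|\theta\|_\infty\le e^I$ and $|\theta|=e^{I-\Phi}$ almost everywhere on $\Gamma_r$.*

*Proof.* For $|t|<r$, take the outer function [10, Chapter II]
$$\theta(t)=\exp\Big(I-\int\frac{s+t}{s-t}\,\Phi(s)\,dm_r(s)\Big).\qquad\square$$

**Lemma 2.2.** *Let $r\le1/2$ and $b\in L^\infty(m_r)$. Let $t_1,\dots,t_n$ be points of the closed unit disc off $\Gamma_r$, possibly repeated, and put $\omega(t)=\prod_a(t-t_a)$. Then*
$$p(t)=\int\frac{b(s)}{s-t}\Big(1-\frac{\omega(t)}{\omega(s)}\Big)\,dm_r(s)$$
*is a polynomial, $p(t_a)=\mathcal C_rb(t_a)$ for every $a$, and*
$$\sup_{|t|\le2}|p(t)|\le\|b\|_\infty\prod_{a=1}^n\frac6{\big||t_a|-r\big|}.$$

*Proof.* The first two assertions hold because $(\omega(s)-\omega(t))/(s-t)$ is a polynomial and $\omega(t_a)=0$. If $n=0$, then $p=0$. Otherwise, for $|t|=2$ and $|s|=r$, we have $|s-t|\ge1$, $|\omega(t)|\le3^n$ and $|\omega(s)|\ge\prod_a||t_a|-r|$. The last product is at most $1$. The estimate follows on $\Gamma_2$, and inside by the maximum principle. $\square$

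**2.2. An inequality for the Beurling transform.** Let $\mathcal H$ be a Hilbert space. For $v\in L^1(\mathbb C;\mathcal H)$, the transform $\mathcal Bv(w)=\mathrm{p.v.}\int v(\zeta)(w-\zeta)^{-2}dA(\zeta)$ satisfies
$$\big|\{\|\mathcal Bv\|>t\}\big|\le \frac{C_0}t\int\|v\|\,dA,\qquad t>0,$$
with an absolute constant $C_0$; see [18, Chapter II].

**Lemma 2.3.** *Let $S(w)=\sum_av_a(w-p_a)^{-2}$ be a finite sum, with $v_a\in\mathcal H$ and $p_a\in\mathbb C$. Then*
$$\int_{|w|<1}\log(1+\|S\|)\,dA\le\pi+C_0\sum_a\|v_a\|.$$

*Proof.* Put $v=(\pi\varepsilon^2)^{-1}\sum_av_a\mathbf 1_{\{|\zeta-p_a|<\varepsilon\}}$. By the mean value property, $\mathcal Bv=S$ outside the closures of these discs. Letting $\varepsilon\to0$ gives $|\{\|S\|>t\}|\le C_0t^{-1}\sum\|v_a\|$. Now integrate the distribution function on the unit disc against $dt/(1+t)$, using the bound $\pi$ when $t\le1$. $\square$

## 3. The construction of the solutions

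In Sections 3–7 the data satisfy (1.1). We write $F=(f_1,\dots,f_{N+1})$ and $f_0=1$. If $F$ is constant, Theorem 1.1 is trivial, so we assume that it is not. The index $j$ always belongs to $\{1,\dots,N\}$, and $i,k$ belong to $\{1,\dots,N+1\}$.

**Test functionals.** Let $X\subset\{dF\ne0\}$ be a finite set, with a local coordinate fixed at each of its points. For $u$ holomorphic near $x\in X$, put
$$\partial u(x)=\frac{u'(x)}{\sum_i|f_i'(x)|},\qquad\text{so that}\qquad\sum_i|\partial f_i(x)|=1 .$$
A *test functional* is an expression
$$\mathcal L(g)=\sum_k\int g_k\,d\mu_k+\sum_k\sum_{x\in X}\lambda_{k,x}\,\partial g_k(x), \tag{3.1}$$
where the $\mu_k$ are compactly supported complex measures on $R$, and $\sum\|\mu_k\|+\sum|\lambda_{k,x}|\le1$. Let $\nu$ be the sum of the measures $|\mu_k|$ and of the point masses $\sum_k|\lambda_{k,x}|$ at the points $x\in X$. Then $\nu(R)\le1$. We fix $\mathcal L$ and construct a solution adapted to it.

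**The radii.** For $r=(r_1,\dots,r_{N+1})\in[\delta/4,\delta/2]^{N+1}$, define
$$d_i=\big||f_i|-r_i\big|,\qquad W_i=\{d_i=0\},\qquad W=\bigcup_iW_i .$$
We call $r$ *admissible* if:

1. $df_i\neq0$ at every point of $W_i$, for every $i$;
2. $W_i\cap W_k$ is discrete whenever $i\ne k$;
3. $X\cap W=\emptyset$.

Almost every $r$ is admissible. Indeed, each $f_i$ has countably many critical values, $X$ is finite, and the second condition follows from Sard's theorem for the maps $(|f_i|^2,|f_k|^2):R\to\mathbb R^2$. For admissible $r$, the set $W$ is closed and nowhere dense.

**The controlling functions.** We introduce three kinds of functions. The first one measures the distance to the curves $W_j$:
$$\Theta(z)=\sum_{j}\log\frac e{d_j(z)}\in[1,\infty],\qquad z\in R. \tag{3.2}$$
The second one measures the cost of interpolating on a fibre:
$$\Lambda_j(w)=\sum_{z\in f_j^{-1}(w)}\ \sum_{i\ne j}\log\frac6{d_i(z)}\in[0,\infty],\qquad w\in\mathbb C. \tag{3.3}$$
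If $\Lambda_j(w)<\infty$, then $f_j^{-1}(w)$ is finite and meets no $W_i$ with $i\ne j$.

The third one controls the derivatives. Let $\sigma_i=m_{r_i}+m_2$, a measure of mass $2$ on $\Gamma_{r_i}\cup\Gamma_2$, and let $\mathcal H_j=L^2(\bigotimes_{i\neq j}\sigma_i)$. For $x\in X$, define $\kappa_{j,x}\in\mathcal H_j$ by
$$\kappa_{j,x}(s)=\prod_{i\ne j}\frac1{s_i-f_i(x)} .$$
For $w\notin f_j(X)$, set
$$T_j(w)=\sum_{k=1}^{N+1}\sum_{l=0}^{N+1}\Big\|\sum_{x\in X}\frac{\lambda_{k,x}\,f_l(x)\,\partial f_j(x)}{(w-f_j(x))^2}\,\kappa_{j,x}\Big\|_{\mathcal H_j}. \tag{3.4}$$
As functions of $w$, neither $\Lambda_j$ nor $T_j$ depends on $r_j$. Finally, let
$$Y(r)=\int\Theta\,d\nu+\sum_j\int\big(\Lambda_j+\log(1+T_j)\big)\,dm_{r_j}. \tag{3.5}$$

These quantities are measurable. Indeed, $\{df_j\neq0\}$ is a countable disjoint union of Borel sets on each of which $f_j$ is injective. The fibres over regular values are therefore enumerated by countably many Borel inverse branches. The same remark gives measurability in $w$ of the polynomials defined below.

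**The cut-offs.** Let $r$ be admissible with $Y(r)<\infty$, and put $M=e^{Y(r)}$. Lemma 2.1 provides cut-offs $\theta_j$ of radius $r_j$ with $\|\theta_j\|_\infty\le M$ and
$$|\theta_j(w)|\le\frac{M\,e^{-\Lambda_j(w)}}{1+T_j(w)}\qquad\text{for almost every }w\in\Gamma_{r_j}. \tag{3.6}$$
Let $\theta_{N+1}$ be the indicator function of $\{|t|<r_{N+1}\}$, and let $\beta_i(t)=(1-\theta_i(t))/t$. On $R\setminus W$, define
$$\gamma_k=\beta_k(f_k)\prod_{i<k}\theta_i(f_i).$$
By (1.1), the product $\prod_i\theta_i(f_i)$ vanishes identically. Hence (1.4) gives
$$\sum_kf_k\gamma_k=1\qquad\text{on }R\setminus W. \tag{3.7}$$

**The corrections.** For $j<k$, put
$$\Psi_{jk}=\beta_k(f_k)\prod_{i<k,\ i\ne j}\theta_i(f_i),\qquad\text{so that}\qquad\gamma_k=\theta_j(f_j)\Psi_{jk}.$$
The function $\Psi_{jk}$ is bounded and holomorphic off $\bigcup_{i\ne j}W_i$.

Almost every $w\in\Gamma_{r_j}$ satisfies $\Lambda_j(w)<\infty$. Fix such a $w$. By (2.4), each factor of $\Psi_{jk}$ has the form $(\mathcal C_{r_i}b)(f_i)$ with $|b|\le M$. Replace $\mathcal C_{r_i}b$ by the polynomial of Lemma 2.2 for the nodes $f_i(z)$, $z\in f_j^{-1}(w)$. This gives a polynomial
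$$P_{jk,w}(\zeta)=\prod_{i\ne j}p_{i}(\zeta_i),\qquad \zeta\in\mathbb C^{N+1},$$
where $p_i=1$ for $i>k$. It satisfies
$$P_{jk,w}(F)=\Psi_{jk}\ \text{ on }f_j^{-1}(w),\qquad \prod_{i\ne j}\sup_{|t|\le2}|p_i(t)|\le M^Ne^{\Lambda_j(w)}. \tag{3.8}$$
Define
$$u_{jk}(z)=\int\frac{\theta_j(w)\,P_{jk,w}(F(z))}{w-f_j(z)}\,dm_{r_j}(w). \tag{3.9}$$
By (3.6) and (3.8), the numerator is bounded by $M^{N+1}$, so $u_{jk}$ is holomorphic on $R\setminus W_j$. Our solution is
$$g_k=\gamma_k-\sum_{j<k}f_ju_{jk}+\sum_{l=k+1}^{N+1}f_lu_{kl}. \tag{3.10}$$
The corrections cancel in pairs in $\sum f_kg_k$. Thus (3.7) shows that (1.2) holds on $R\setminus W$.

We shall prove that a good choice of $r$ yields the following statement, in which the solution may depend on the functional.

**Proposition 3.1.** *There is $C=C(N,\delta)$ such that, for every test functional $\mathcal L$, equation (1.2) has a holomorphic solution $g$ on $R$ with $|\mathcal L(g)|\le B:=e^{C(1+A)}$.*

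Let us deduce Theorem 1.1 from it. Fix a compact set $K\subset R$ and a finite set $X\subset\{dF\ne0\}$. To each holomorphic solution $g$ of (1.2) associate
$$Jg=\big((g_k|_K)_k,\ (\partial g_k(x))_{k,x}\big)\in C(K)^{N+1}\oplus\mathbb C^{(N+1)|X|},$$
where the target space carries the maximum norm. The image of $J$ is convex, and it is nonempty by Proposition 3.1.

Suppose that this image misses the open ball of radius $2B$. The Hahn–Banach and Riesz theorems then give a test functional with $\operatorname{Re}\mathcal L(g)\ge2B$ for every solution $g$. This contradicts Proposition 3.1. So some solution satisfies $\|Jg\|<2B$.

Now let $K$ exhaust $R$, and let $X$ increase to a dense subset of $\{dF\ne0\}$. This subset is dense in $R$. By Montel's theorem, a subsequence of the corresponding solutions converges locally uniformly. The limit solves (1.2), and by continuity it satisfies $|g_k|\le2B$ and $|dg_k|\le2B\sum_i|df_i|$ everywhere. This proves Theorem 1.1.

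## 4. Properties of the controlling functions

**4.1. Pointwise estimates.** The function $T_j$ was defined without reference to the cut-offs. It nevertheless dominates the sums in which they occur.

**Lemma 4.1.** *Let $r$ be admissible and fix $j$. For each $i\ne j$, let $\psi_i$ be either a function $\mathcal C_{r_i}b_i$ with $|b_i|\le K_i$, or a polynomial bounded by $K_i$ on $\Gamma_2$. Then, for all $k$, all $0\le l\le N+1$ and all $w\notin f_j(X)$,*
$$\Big|\sum_{x\in X}\frac{\lambda_{k,x}\,f_l(x)\,\partial f_j(x)}{(w-f_j(x))^2}\prod_{i\ne j}\psi_i(f_i(x))\Big|\lesssim T_j(w)\prod_{i\ne j}K_i .$$

*Proof.* A polynomial $p$ agrees with $\mathcal C_2(sp)$ on the closed unit disc. In both cases, therefore,
$$\psi_i(f_i(x))=\int\frac{\tilde b_i(s)}{s-f_i(x)}\,d\sigma_i(s),\qquad|\tilde b_i|\le2K_i .$$
Consequently $\prod_{i\ne j}\psi_i(f_i(x))$ is the integral of $\kappa_{j,x}$ against the function $\prod_{i\neq j}\tilde b_i(s_i)$. This function does not depend on $x$, and its norm in $\mathcal H_j$ is $\lesssim\prod K_i$. The Cauchy–Schwarz inequality and (3.4) finish the proof. $\square$

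**4.2. Integral estimates.** This is the only place where the finiteness of $A$ is used.

**Proposition 4.2.** *If $r$ is uniformly distributed in $[\delta/4,\delta/2]^{N+1}$, then $\mathbb E\,Y(r)\lesssim1+A$.*

*Proof.* We treat the three terms of (3.5) in turn.

**Step 1.** By (2.2), $\mathbb E\,\Theta(z)\lesssim1$ for every $z$. Since $\nu(R)\le1$, we get $\mathbb E\int\Theta\,d\nu\lesssim1$.

**Step 2.** Let $n_j(w)$ be the number of points of $f_j^{-1}(w)$, and let $\mathbb E_j'$ denote the expectation over the radii $r_i$ with $i\ne j$. By (2.2), $\mathbb E_j'\Lambda_j(w)\lesssim n_j(w)$. Next we average over $r_j$. By (2.3) and the area formula,
$$\mathbb E\int\Lambda_j\,dm_{r_j}\lesssim\int_{|w|<\delta}n_j\,dA=\int_{\{|f_j|<\delta\}}|df_j|^2\le A .$$

**Step 3.** Fix the radii $r_i$, $i\ne j$. By (2.1), $\|\kappa_{j,x}\|\lesssim\prod_{i\ne j}d_i(x)^{-1/2}$. Apply Lemma 2.3 to each sum in (3.4), and use the subadditivity of $t\mapsto\log(1+t)$. Since $|f_l|\le1$ and $|\partial f_j|\le1$, we obtain
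$$\int_{|w|<1}\log(1+T_j)\,dA\lesssim1+\sum_{k,x}|\lambda_{k,x}|\prod_{i\ne j}d_i(x)^{-1/2}.$$
The function $T_j$ does not depend on $r_j$. By (2.3), the right-hand side therefore also bounds, up to a constant, the average of $\int\log(1+T_j)\,dm_{r_j}$ over $r_j$. Now apply $\mathbb E_j'$. Independence of the radii and (2.2) give
$$\mathbb E\int\log(1+T_j)\,dm_{r_j}\lesssim1.\qquad\square$$

## 5. Estimating $g$

In this section and the next, $r$ is admissible and $Y(r)<\infty$.

**Proposition 5.1.** *The functions $g_k$ extend holomorphically to $R$, and*
$$|g_k|\lesssim M^{N+1}\Theta\qquad\text{on }R. \tag{5.1}$$

*Proof.* **Step 1: the estimate off $W$.** The numerator in (3.9) is at most $M^{N+1}$, so (2.1) gives
$$|u_{jk}|\lesssim M^{N+1}\Theta. \tag{5.2}$$
Also $|\gamma_k|\lesssim M^{N+1}$. Hence (5.1) holds on $R\setminus W$.

**Step 2: points of $W_j$ that lie on no other $W_i$.** Let $z_0$ be such a point. By admissibility, $f_j$ is a local coordinate at $z_0$. Choose a small neighbourhood $V$ of $z_0$ that misses the other $W_i$ and is mapped biholomorphically by $f_j$ onto a disc centred at $f_j(z_0)$.

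Let $k>j$. By (2.4), we have on $V\setminus W_j$
$$v_{jk}:=u_{jk}+\beta_j(f_j)\Psi_{jk}=\int\frac{\theta_j(w)\big(P_{jk,w}(F)-\Psi_{jk}\big)}{w-f_j}\,dm_{r_j}(w).$$
For almost every $w$, the numerator is holomorphic on $V$, with a bound independent of $w$. By (3.8), it vanishes at the point of $V$ where $f_j=w$, if there is one. The integrand is therefore holomorphic on $V$. By the maximum principle, it is bounded uniformly in $w$ on the concentric disc of half the radius. It follows that $v_{jk}$ extends holomorphically across $W_j$ near $z_0$.

Since $\theta_j(t)+t\beta_j(t)=1$, we have
$$\gamma_k-f_ju_{jk}=\Psi_{jk}-f_jv_{jk},$$
which is holomorphic near $z_0$. The other corrections in $g_k$ have first index different from $j$, so they are holomorphic there too. Thus $g_k$ extends across $W_j$ near $z_0$ when $k>j$.

When $k<j$, every term in (3.10) is already holomorphic near $z_0$. Finally, $f_j(z_0)\ne0$, so the identity $f_jg_j=1-\sum_{k\ne j}f_kg_k$ gives the extension of $g_j$.

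**Step 3: points of $W_{N+1}$ that lie on no other $W_i$.** Near such a point, the only term of (3.10) that could be singular is $\gamma_{N+1}$. By (1.1), some $j\le N$ satisfies $|f_j|\ge\delta>r_j$ at this point. So $\theta_j(f_j)$, and with it $\gamma_{N+1}$, vanishes nearby.

**Step 4: the remaining points.** The points that lie on at least two of the sets $W_i$ form a closed discrete set. By Steps 2 and 3, they are at worst isolated singularities of $g_k$. The function $\Theta$ is locally square integrable, because $f_j$ is a local coordinate near each point of $W_j$. By Step 1, $g_k$ is square integrable near each of these singularities, which are therefore removable.

The function $\Theta:R\to[1,\infty]$ is continuous and $R\setminus W$ is dense. Hence (5.1) holds on all of $R$. $\square$

By continuity, (1.2) also holds on all of $R$.

## 6. Estimating $dg$

**Proposition 6.1.** *One has*
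$$\Big|\sum_k\sum_{x\in X}\lambda_{k,x}\,\partial g_k(x)\Big|\lesssim M^{N+1}\Big(1+\int\Theta\,d\nu\Big).$$

*Proof.* Since $X\cap W=\emptyset$, we may differentiate (3.10) term by term. The number of terms depends only on $N$.

**Step 1: the terms $\gamma_k$.** Write $\gamma_k=\prod_{i\le k}\psi_i(f_i)$, where $\psi_i=\theta_i$ for $i<k$ and $\psi_k=\beta_k$. Put $\psi_i=1$ for $i>k$. By (2.4), for $i\le k$ we have $\psi_i=\mathcal C_{r_i}b_i$ with $|b_i|\le|\theta_i|\le M$.

Suppose that the derivative falls on the factor with index $j\le\min(k,N)$. The resulting contribution is
$$\int b_j(w)\sum_{x\in X}\frac{\lambda_{k,x}\,\partial f_j(x)}{(w-f_j(x))^2}\prod_{i\ne j}\psi_i(f_i(x))\ dm_{r_j}(w).$$
By Lemma 4.1 with $l=0$, followed by (3.6), its modulus is
$$\lesssim M^N\int|\theta_j|\,T_j\,dm_{r_j}\le M^{N+1}.$$

The remaining case is $k=N+1$, with the derivative falling on $\beta_{N+1}(f_{N+1})$. The product $\prod_{j\le N}\theta_j(f_j(x))$ vanishes unless $|f_j(x)|<r_j$ for every $j\le N$. In that case $|f_{N+1}(x)|\ge\delta$, so $|\beta_{N+1}'(f_{N+1}(x))|\le\delta^{-2}$. This contribution is $\lesssim M^N$.

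**Step 2: the regular part of the corrections.** Each correction in $g_k$ has the form $\pm f_lu_{jk'}$ with $j<k'$. Abbreviate $P_w=P_{jk',w}$. At $x\in X$,
$$\partial(f_lu_{jk'})=u_{jk'}\,\partial f_l+f_l\int\frac{\theta_j(w)\,\partial\big(P_w(F)\big)}{w-f_j}\,dm_{r_j}(w)+f_l\,\partial f_j\int\frac{\theta_j(w)\,P_w(F)}{(w-f_j)^2}\,dm_{r_j}(w). \tag{6.1}$$
By (3.8), Cauchy's estimates on the polydisc of radius $2$, and $\sum_i|\partial f_i(x)|=1$, we have
$$\big|\partial(P_w(F))(x)\big|\le M^Ne^{\Lambda_j(w)}.$$
Together with (5.2), (3.6) and (2.1), this bounds the first two terms of (6.1) by a constant times $M^{N+1}\Theta(x)$. After multiplication by $\lambda_{k,x}$ and summation over $x$, they contribute $\lesssim M^{N+1}\int\Theta\,d\nu$.

**Step 3: the singular part of the corrections.** The last term of (6.1) contributes
$$\int\theta_j(w)\sum_{x\in X}\frac{\lambda_{k,x}\,f_l(x)\,\partial f_j(x)}{(w-f_j(x))^2}\,P_w(F(x))\ dm_{r_j}(w).$$
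For each fixed $w$, the polynomial $P_w$ is a product of polynomials in the single variables $\zeta_i$, $i\ne j$. So Lemma 4.1 applies. By (3.8) and (3.6), the modulus of this contribution is
$$\lesssim M^N\int|\theta_j|\,e^{\Lambda_j}\,T_j\,dm_{r_j}\le M^{N+1}.$$
Adding the three steps proves the proposition. $\square$

## 7. Completion of the proof of Proposition 3.1

Almost every $r$ is admissible. By Proposition 4.2, we can choose an admissible $r$ with $Y:=Y(r)\lesssim1+A$. Let $g$ be given by (3.10). By Proposition 5.1, it is a holomorphic solution of (1.2) on $R$.

We estimate the first sum in (3.1) by (5.1), and the second by Proposition 6.1. Since $M=e^Y$ and $\int\Theta\,d\nu\le Y$, we obtain
$$|\mathcal L(g)|\lesssim e^{(N+1)Y}(1+Y).$$
Thus $|\mathcal L(g)|\le e^{C(1+A)}$ with $C=C(N,\delta)$. This proves Proposition 3.1, and hence Theorem 1.1. $\square$

## 8. Applications

*Proof of Theorem 1.2.* After multiplying the data by a constant, we may assume that $\delta\le\max_{j\le N}|f_j|\le1$ for some $\delta\in(0,1)$. Apply Theorem 1.1 with $f_{N+1}=0$. By (1.3), the solutions are bounded and have finite Dirichlet integral. $\square$

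**Remark 8.1.** The same proof applies to any unital subalgebra $\mathcal A\subset ABD(R)$ that contains every $g\in H^\infty(R)$ satisfying $|dg|\le C\sum|df_j|$ for some constant $C$ and finitely many $f_j\in\mathcal A$. For example, if $\Omega$ is any plane domain of finite area and $2\le p\le\infty$, the corona theorem holds for $\{f\in H^\infty(\Omega):f'\in L^p(\Omega)\}$.

*Proof of Theorem 1.3.* Let $p\le2$. By the Schwarz–Pick lemma, $|f'|/\rho$ is bounded for every $f\in H^\infty(R)$. Hence $H^\infty(R)\cap B_p(R)\subset ABD(R)$, and Remark 8.1 applies.

Let now $p>2$. By Cole's theorem [9, Chapter 4], there are a surface $R_0$ and functions $f_1,\dots,f_N\in H^\infty(R_0)$ with $\inf\max_j|f_j|>0$ for which the Bézout equation has no bounded holomorphic solution. The surface $R_0$ is hyperbolic, since it carries nonconstant bounded holomorphic functions. If $Z\subset R_0$ is closed and discrete, there is no bounded solution on $R_0\setminus Z$ either, because such a solution would extend across $Z$. It remains to choose $Z$ so that every $f_j$ belongs to $B_p(R_0\setminus Z)$.

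Let $K$ be a compact subset of a coordinate disc $V$. Let $Z_n$ consist of the first $n$ terms of a dense sequence in $V$. We claim that, in the coordinate of $V$,
$$\inf_{K\setminus Z_n}\rho_{R_0\setminus Z_n}\longrightarrow\infty .$$
Otherwise, along a subsequence, there are universal covering maps $\pi_n$ from the unit disc onto $R_0\setminus Z_n$ with $\pi_n(0)\in K$ and $|\pi_n'(0)|$ bounded below. Since $R_0$ is hyperbolic, a further subsequence converges to a nonconstant holomorphic map $\pi$ into $R_0$, with $\pi(0)\in K$. By Hurwitz's theorem, $\pi$ omits the dense sequence. This contradicts the open mapping theorem and proves the claim.

Cover $R_0$ by compact sets $K_a\subset V_a$, $a\ge1$, where the coordinate discs $V_a$ form a locally finite family. Since $2-p<0$, the claim gives finite sets $Z^a\subset V_a$ such that
$$\sum_j\int_{K_a}|f_j'|^p\,\rho_{R_0\setminus Z^a}^{\,2-p}\,dA\le2^{-a}.$$
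The set $Z=\bigcup_aZ^a$ is closed and discrete, and $\rho_{R_0\setminus Z}\ge\rho_{R_0\setminus Z^a}$ for every $a$. Summing over $a$ shows that $f_j\in B_p(R_0\setminus Z)$. $\square$

*Proof of Corollary 1.4.* If there is no such net, then there are $f_1,\dots,f_N\in ABD(R)$ such that the functions
$$f_1-\phi(f_1),\ \dots,\ f_N-\phi(f_N),\ h-\phi(h)$$
have maximum modulus bounded away from zero on $R$. After normalization, Theorem 1.1 shows that they generate the unit ideal of $H^\infty(R)$. This is impossible, since they all lie in the kernel of $\phi$. $\square$

## 9. Appendix: proof of Proposition 1.5

Put $a=(4\delta)^n\le1/8$, and let
$$R=\big\{(z,w):\ |z|<1,\ |w|<1,\ (z^n-a)(w^n-a)=a^2/2\big\},\qquad f_1=z,\quad f_2=w .$$
If $|z^n|$ and $|w^n|$ are both smaller than $a/4$, then $|(z^n-a)(w^n-a)|>9a^2/16$. So on $R$ we have $\max(|z|,|w|)\ge(a/4)^{1/n}\ge\delta$. The gradient of the defining equation can vanish on $R$ only at the origin, which is not in $R$. Hence $R$ is smooth. Each coordinate takes every value at most $n$ times, so $\int|df_i|^2\le\pi n$.

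Let $G$ be the group of pairs of $n$-th roots of unity, acting on $R$ by multiplication. The map $t=z^n-a$ identifies $R/G$ with
$$\Omega=\big\{t\ne0:\ |t+a|<1,\ |a+a^2/(2t)|<1\big\}.$$
This is a disc with a smaller closed disc removed, and it contains the annulus $\{a^2\le|t|\le1/2\}$.

Since $\Omega$ is connected, $G$ acts transitively on the components of $R$. As $G$ is abelian, all components have the same stabilizer. This stabilizer contains both factors of $G$, because the first factor fixes the points with $z=0$ and the second fixes those with $w=0$. Thus $R$ is connected.

Suppose that $zg_1+wg_2=1$ and $|g_1|\le L$. The average of $zg_1$ over $G$ is a holomorphic function $U(t)$ on $\Omega$, with $|U|\le L$. The value $t=-a$ corresponds to $z=0$, and $t=-a/2$ corresponds to $w=0$. Hence
$$U(-a)=0,\qquad U(-a/2)=1 .$$
The Laurent coefficients of $U$ on the annulus satisfy $|c_k|\le2^kL$ and $|c_{-k}|\le a^{2k}L$ for $k\ge1$. For $a/2\le|t|\le a$, it follows that
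$$|U(t)-c_0|\le2L\sum_{k\ge1}(2a)^k\le\tfrac{16}3La .$$
Therefore $1\le\frac{32}3La$, and $L\ge(4\delta)^{-n}/11$. $\square$
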